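\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[From Lata{\l}a--Oleszkiewicz to modified log-Sobolev]
{A short passage from Lata{\l}a--Oleszkiewicz to modified log-Sobolev
inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthe and Strzelecki proved that the Lata{\l}a--Oleszkiewicz inequality
implies a modified logarithmic Sobolev inequality, and hence two-level
concentration, with constants independent of the dimension. We give a short,
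self-contained proof. The hypothesis is tested on one smooth cut-off for each
dyadic level of the function. This shows that each level carries at most half
the weight of the previous one, up to a gradient term, and it remains to sum.
The constants are explicit. An example on the line shows that their growth in
the Lata{\l}a--Oleszkiewicz constant is optimal, which corrects an exponent in
the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This note compares two functional inequalities which describe dimension-free
concentration at rates between exponential and Gaussian; see \cite{Led} for
background. Throughout, $\mu$ is a Borel probability measure on $\RR^d$ and
$|\cdot|$ is the Euclidean norm. Integrals with no domain are over the whole
space, and
\[
 \Var_\mu(f)=\int f^2d\mu-\Bigl(\int f\,d\mu\Bigr)^2,\qquad
 \Ent_\mu(f^2)=\int f^2\log\frac{f^2}{\int f^2d\mu}\,d\mu .
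\]
We fix $r\in(1,2)$ and write $r'=r/(r-1)>2$.

The first inequality was introduced by Lata{\l}a and Oleszkiewicz \cite{LO},
following work of Beckner \cite{Be} on the Gaussian measure. The measure $\mu$
satisfies the \emph{Lata{\l}a--Oleszkiewicz inequality} with parameter $r$ and
constant $C_{LO}>0$ if, for all smooth $g\in L^2(\mu)$ and all
$\theta\in(1,2)$,
\begin{equation}\label{eq:LO}
 \int g^2d\mu-\Bigl(\int|g|^\theta d\mu\Bigr)^{2/\theta}
 \le C_{LO}\,(2-\theta)^{2/r'}\int|\nabla g|^2d\mu .
\end{equation}
This property passes to products of $\mu$ and gives them concentration of
order $\exp(-ct^r)$ in the Euclidean distance. The model example, also from
\cite{LO}, is the probability measure $\mu_r$ on $\RR$ with density
proportional to $e^{-|x|^r}$.

The second one is due to Gentil, Guillin, and Miclo \cite{GGM}. Put
$H_{r'}(t)=\max\{t^2,|t|^{r'}\}$. The measure $\mu$ satisfies the
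\emph{modified log-Sobolev inequality} with parameter $r$ and constant
$C_{mLS}$ if, for all smooth $f\colon\RR^d\to(0,\infty)$,
\begin{equation}\label{eq:mLS}
 \Ent_\mu(f^2)\le C_{mLS}\int H_{r'}\Bigl(\frac{|\nabla f|}{f}\Bigr)f^2d\mu .
\end{equation}
It yields a finer estimate for products, namely two-level concentration of the
kind discovered by Talagrand \cite{Ta} for the exponential law.

In the limiting case $r=1$, Bobkov and Ledoux \cite{BL} showed that the
Poincar\'e inequality is enough to obtain a modified log-Sobolev inequality.
Barthe and Strzelecki \cite{BS} established the counterpart for $r\in(1,2)$:
\eqref{eq:LO} implies \eqref{eq:mLS}. Their proof is a chain of implications.
The results of Barthe, Cattiaux, and Roberto \cite{BCR} (see also Wang
\cite{W05}) lead from \eqref{eq:LO} to a measure--capacity inequality and then
to an $F$-Sobolev inequality, after a Gaussian regularization if $\mu$ has no
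density. An argument with a Luxemburg norm gives next the inequality $I(2/r')$
of Barthe and Kolesnikov. Finally, the results of \cite{BK} turn it into a
defective version of \eqref{eq:mLS} and remove the defect. Our aim is to go
from \eqref{eq:LO} to \eqref{eq:mLS} directly.

\section{Main result and organization of the article}

We prove the theorem of Barthe and Strzelecki in the following explicit form.
No regularity is required of $\mu$, and $d$ does not appear in the constants.

\begin{theorem}\label{thm:main}
Let $r\in(1,2)$, and let $\mu$ be a probability measure on $\RR^d$ satisfying
\eqref{eq:LO} with constant $C_{LO}$. Then every smooth
$f\colon\RR^d\to(0,\infty)$ satisfies
\begin{equation}\label{eq:main}
 \Ent_\mu(f^2)\le 48\,C_{LO}\int|\nabla f|^2d\mu
 +3\int\Bigl(16\sqrt{C_{LO}}\,\frac{|\nabla f|}{f}\Bigr)^{r'}f^2d\mu .
\end{equation}
In particular, $\mu$ satisfies \eqref{eq:mLS} with
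\begin{equation}\label{eq:const}
 C_{mLS}=4\cdot16^{r'}\max\bigl\{C_{LO},\,C_{LO}^{r'/2}\bigr\}.
\end{equation}
\end{theorem}

The two-level concentration estimates of \cite[Section~2]{BS} are consequences
of \eqref{eq:mLS}, so they hold with this constant.

Formula \eqref{eq:const} differs from the one in \cite[Theorem~2.1]{BS}, where
the constant $\alpha(r)\max\{C_{LO},C_{LO}^{1/r}\}$ is announced and its
computation is omitted. For $C_{LO}\le1$, \eqref{eq:const} implies the
announced bound. For large $C_{LO}$ the announced bound is false:
Proposition~\ref{prop:sharp} shows that the exponent $r'/2>1$ cannot be
lowered. This does not affect the assertion of \cite{BS} that $C_{mLS}$ depends
only on $C_{LO}$ and $r$.

The devices used in the proof are known. Cutting a function at geometrically
spaced levels is Maz'ya's truncation method \cite{Ma,BCLS}. It was applied to
inequalities of the present type by Wang \cite{W00} and in \cite{BCR}. Chen and
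Yang \cite[proof of Lemma~2.1]{CY} use it to bound the entropy on one level by
the energy on the previous one, starting from a super Poincar\'e inequality;
the first half of our Step~1 is an estimate of the same kind. Absorbing a
logarithmic weight by Young's inequality, and controlling the moderate values
of $f$ by the variance, are ideas of Barthe and Kolesnikov
\cite[Theorem~4.1 and Lemma~2.5]{BK}. The simplification comes from doing the
absorption on each level separately. This produces the recursion
\eqref{eq:rec}, whose first term is bounded by the variance. As a result no
defect appears, and we need neither capacities, nor the $F$-Sobolev and
$I(\tau)$ inequalities, nor a regularization of $\mu$.

Section~\ref{sec:prelim} records two immediate consequences of \eqref{eq:LO},
and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. These two sections
rely on no result from the literature. Section~\ref{sec:line}, which is
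independent of them, contains the example showing that the exponent is optimal.

\section{Preliminaries: two consequences of the hypothesis}\label{sec:prelim}

In this section and the next, $\mu$ satisfies \eqref{eq:LO} and $C=C_{LO}$. By
dominated convergence, \eqref{eq:LO} also holds for $\theta=1$. For positive
functions this is the Poincar\'e inequality
\begin{equation}\label{eq:P}
 \Var_\mu(f)\le C\int|\nabla f|^2d\mu .
\end{equation}
As usual, $f\in L^2(\mu)$ whenever the right-hand side is
finite.\footnote{Apply \eqref{eq:P} to the bounded functions $n\tanh(f/n)$ and
let $n\to\infty$. Fatou's lemma gives
$\iint(f(x)-f(y))^2d\mu(x)d\mu(y)<\infty$, so $f-f(y)\in L^2(\mu)$ for some
$y$.}
Values of $\theta$ closer to $2$ give more for functions with small support.

\begin{lemma}\label{lem:small}
Let $k\ge1$. If $g$ is smooth and bounded and $\mu(g\neq0)\le4^{-k}$, then
\[
 \int g^2d\mu\le 2C\,k^{-2/r'}\int|\nabla g|^2d\mu .
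\]
\end{lemma}

\begin{proof}
Take $\theta=2-1/k\in[1,2)$. By H\"older's inequality,
\[
 \Bigl(\int|g|^\theta d\mu\Bigr)^{2/\theta}
 \le\mu(g\ne0)^{(2-\theta)/\theta}\int g^2d\mu
 \le4^{-1/\theta}\int g^2d\mu\le\frac12\int g^2d\mu .
\]
Insert this into \eqref{eq:LO}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the right-hand side of \eqref{eq:main} is finite and, by
homogeneity, that $\int f^2d\mu=1$. For integers $k\ge1$ put
\[
 A_k=\{2^k<f\le2^{k+1}\},\qquad b_k=k\int_{A_k}f^2d\mu,
\]
and let $w=16\sqrt C\,|\nabla f|/f$.

\medskip
\emph{Step 1: from one level to the next.} Fix a smooth
$\chi\colon\RR\to[0,1]$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on
$[2,\infty)$, and $(\chi')^2\le2$. The function $g=\chi(2^{-k}f)$ equals $1$ on
$A_{k+1}$, and its gradient vanishes outside $A_k$. Moreover
$\mu(g\ne0)\le\mu(f>2^k)\le4^{-k}$ by Markov's inequality. Hence
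Lemma~\ref{lem:small} gives
\[
 \mu(A_{k+1})\le\int g^2d\mu
 \le4C\,k^{-2/r'}\,4^{-k}\int_{A_k}|\nabla f|^2d\mu .
\]
Since $b_{k+1}\le2k\cdot4^{k+2}\mu(A_{k+1})$, it follows that
\begin{equation}\label{eq:level}
 b_{k+1}\le128\,C\,k^{1-2/r'}\int_{A_k}|\nabla f|^2d\mu
 =\frac12\int_{A_k}k^{1-2/r'}w^2f^2d\mu .
\end{equation}
By Young's inequality $k^{1-2/r'}w^2\le k+w^{r'}$, and therefore
\begin{equation}\label{eq:rec}
 b_{k+1}\le\frac12\,b_k+\frac12\int_{A_k}w^{r'}f^2d\mu .
\end{equation}
The $b_k$ are finite and the $A_k$ are disjoint. Summing \eqref{eq:rec} over
$k<n$, rearranging, and letting $n\to\infty$, we get
\begin{equation}\label{eq:sum}
 \sum_{k\ge1}b_k\le2b_1+\int w^{r'}f^2d\mu .
\end{equation}

\medskip
\emph{Step 2: back to the entropy.} We have
$\Ent_\mu(f^2)=\int(f^2\log f^2-f^2+1)\,d\mu$. On $\{f\le2\}$ the integrand is
at most $(f^2-1)^2\le9(f-1)^2$, because $\log f^2\le f^2-1$. On $A_k$ it is at
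most $f^2\log4^{k+1}\le3kf^2$. Also $b_1\le4\int_{A_1}(f-1)^2d\mu$, because
$f\le2(f-1)$ on $A_1$. Thus, by \eqref{eq:sum},
\[
 \Ent_\mu(f^2)\le9\int_{\{f\le2\}}(f-1)^2d\mu+3\sum_{k\ge1}b_k
 \le24\int(f-1)^2d\mu+3\int w^{r'}f^2d\mu .
\]
Finally, $0\le\int f\,d\mu\le1$, so by \eqref{eq:P}
\[
 \int(f-1)^2d\mu=2\Bigl(1-\int f\,d\mu\Bigr)\le2\Var_\mu(f)
 \le2C\int|\nabla f|^2d\mu .
\]
This proves \eqref{eq:main}. Both $t^2$ and $|t|^{r'}$ are at most $H_{r'}(t)$,
and $48\le16^{r'}$, so \eqref{eq:mLS} holds with the constant
\eqref{eq:const}.
\end{proof}

\begin{remark}
The argument also covers the two endpoints. For $r=2$ it applies word for word
and gives the logarithmic Sobolev inequality with constant $816\,C$. For $r=1$
we read $2/r'=0$, and \eqref{eq:LO} follows from the Poincar\'e inequality with
constant $C$. If $w\le1$ everywhere, then \eqref{eq:level} gives
$b_{k+1}\le b_k/2$, and we conclude that
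\[
 \Ent_\mu(f^2)\le48\,C\int|\nabla f|^2d\mu
 \qquad\text{whenever}\quad\frac{|\nabla f|}{f}\le\frac1{16\sqrt C}.
\]
This is the inequality of Bobkov and Ledoux \cite{BL}, under a more restrictive
numerical bound on $|\nabla f|/f$ than theirs.
\end{remark}

\section{An example on the real line}\label{sec:line}

By \cite{LO}, the measure $\mu_r$ satisfies \eqref{eq:LO} with some finite
constant $D$. For $\lambda>0$, let $\mu_{r,\lambda}$ be its image under
$x\mapsto\lambda x$. A change of variables shows that $\mu_{r,\lambda}$
satisfies \eqref{eq:LO} with $C_{LO}=D\lambda^2$.

\begin{proposition}\label{prop:sharp}
Let $r\in(1,2)$. If $\mu_{r,\lambda}$ satisfies \eqref{eq:mLS} with constant
$C_{mLS}$, then
\[
 C_{mLS}\ge\tfrac12\lambda^{r'}-1=\tfrac12\,(C_{LO}/D)^{r'/2}-1 .
\]
Consequently, no bound on $C_{mLS}$ in terms of $r$ and $C_{LO}$ can be
$o(C_{LO}^{r'/2})$ as $C_{LO}\to\infty$.
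\end{proposition}

\begin{proof}
Let $\rho(x)=e^{2\lambda x}/\int e^{2\lambda y}d\mu_r(y)$ and
$d\nu=\rho\,d\mu_r$. Testing \eqref{eq:mLS} for $\mu_{r,\lambda}$ on
$f(y)=e^y$, for which $f'/f=1$, gives $C_{mLS}\ge\int\log\rho\,d\nu$. By
Jensen's inequality,
\[
 \int\Bigl(\frac{|x|^r}{2}-\log\rho\Bigr)d\nu
 \le\log\int e^{|x|^r/2}d\mu_r=\frac{\log2}{r}\le1 .
\]
Hence $C_{mLS}\ge\frac12\int|x|^rd\nu-1$. The derivative of
$e^{2\lambda x-|x|^r}$ has integral zero over $\RR$. Together with H\"older's
inequality, this gives
\[
 2\lambda=r\int\sgn(x)|x|^{r-1}d\nu\le2\Bigl(\int|x|^rd\nu\Bigr)^{1/r'} .
\]
Thus $\int|x|^rd\nu\ge\lambda^{r'}$, and the claim follows.
\end{proof}

\end{document}
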